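\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Representation spaces for central extensions via Schur's lemma]{Unitary representation spaces for central extensions via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a central extension of $\bZ^n$ by $\bZ^r$. Adem and Cheng determined the connected components of $\Hom(\Gamma,U(m))$ and their quotients by conjugation. We give a short proof of their theorems, based on Schur's lemma and the simultaneous diagonalization of commuting unitary operators.
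\end{abstract}

\maketitle

\section{Introduction}

Commuting unitary matrices have a common orthonormal basis of eigenvectors. It follows that $\Hom(\bZ^n,U(m))$ is connected, and that its quotient by conjugation is the symmetric product $\Sym^m(\bT^n)=(\bT^n)^m/\Sigma_m$ of the torus $\bT^n=(\bS^1)^n$. Adem and Cheng \cite{AC} found the corresponding description for central extensions $1\to\bZ^r\to\Gamma\to\bZ^n\to1$. Our purpose is to show that their description follows from the same fact about commuting operators, applied to the space of linear maps between two representations.

The main theorems of \cite{AC} concern the case $r=1$. Suppose that the k--invariant $\omega\in H^2(\bZ^n;\bZ)$ is non-zero, and write it in the usual normal form for an alternating integral form,
\[
\omega=c_1e_1^*\wedge e_{t+1}^*+\dots+c_te_t^*\wedge e_{2t}^*,
\]
where $1\le t\le n/2$ and the $c_i$ are positive integers. (One may arrange that $c_i$ divides $c_{i+1}$, but we will not need this.) Thus $\Gamma$ is generated by a central element $a_0$ and elements $a_1,\dots,a_n$, subject to $[a_i,a_{t+i}]=a_0^{c_i}$ for $1\le i\le t$, all other pairs of generators commuting. Let $\Hom(\Gamma,U(m))_{p(z)}$ be the space of homomorphisms $f$ for which $f(a_0)$ has characteristic polynomial $p(z)$. Put
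\[
\mu_k=\prod_{i=1}^t\frac{k}{\gcd(k,c_i)}.
\]
Let $\bC[z]^m_\Gamma$ consist of the monic polynomials of degree $m$ whose roots are roots of unity, a root of order $k$ having multiplicity divisible by $\mu_k$.

\begin{theoremA}[Adem--Cheng]
The connected components of $\Hom(\Gamma,U(m))$ are the spaces $\Hom(\Gamma,U(m))_{p(z)}$ with $p(z)\in\bC[z]^m_\Gamma$. They are path-connected, and their number is the coefficient of $x^m$ in $\prod_{k\ge1}(1-x^{\mu_k})^{-\Phi(k)}$, where $\Phi$ is Euler's function.
\end{theoremA}

The components are assembled from spaces of almost commuting matrices. Let $T(n,\bR/\bZ)$ be the group of skew-symmetric $n\times n$ matrices over $\bR/\bZ$ with zero diagonal. For $D=(d_{ij})$ in this group, an $n$--tuple of unitary operators is \emph{$D$--commuting} if
\begin{equation}\label{eq:D}
A_iA_j=\gamma_{ij}A_jA_i\quad\text{for all }i,j,\qquad\text{where }\gamma_{ij}=e^{2\pi\sqrt{-1}\,d_{ij}}.
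\end{equation}
The $D$--commuting tuples in $U(m)$ form a space $B_n(U(m))_D$. We write $D_n(d_1,\dots,d_t)$ for the matrix with $d_i$ in position $(t+i,i)$ and $-d_i$ in position $(i,t+i)$ for $1\le i\le t$, and zeros elsewhere. The $d_i$ are allowed to vanish.

\begin{theoremB}[Adem--Cheng]
Let $p(z)=\prod_{j=1}^s(z-\lambda_j)^{m_j}\in\bC[z]^m_\Gamma$, where the $\lambda_j=e^{2\pi\sqrt{-1}\,q_j}$ are distinct and $\lambda_j$ has order $k_j$. There is a $U(m)$--equivariant homeomorphism
\[
\Hom(\Gamma,U(m))_{p(z)}\cong U(m)\times_{\prod_jU(m_j)}\prod_{j=1}^sB_n(U(m_j))_{D_n(-c_1q_j,\dots,-c_tq_j)}.
\]
The quotient of this space by $U(m)$ is homeomorphic to $\prod_{j=1}^s\Sym^{l_j}(\bT^n)$, where $l_j=m_j/\mu_{k_j}$.
\end{theoremB}

The difficulty in both theorems lies in understanding $B_n(U(m))_D$. In \cite[\S3]{AC} this is done by constructing a basis adapted to a given tuple, writing down a torus of model matrices and three families of symmetries, and identifying the fibers of the resulting parametrization. We replace these steps by one observation: if $A$ and $W$ are both $D$--commuting, then the operators
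\[
X\longmapsto A_iXW_i^{-1}
\]
commute, because the scalars $\gamma_{ij}$ cancel. Counting their joint eigenvectors shows that an irreducible $D$--commuting tuple is unique up to conjugation and rescaling of its entries, and it leads to the dimension as well. The argument applies to every $D$, without reduction to a normal form.

The statements proved here are known, and our contribution is the shorter route to them. Theorem \ref{thm:irr} is the classification of irreducible projective representations of $\bZ^n$; see Frucht \cite{F} for finite abelian groups, and Backhouse and Bradley \cite{BB,Bac} for infinite ones. Its formulation using the rows of $D$ appears in \cite[\S2]{AC2}, where it is deduced from \cite{AC}. Lubotzky and Magid \cite[Theorem 6.6]{LM} described the irreducible representations of finitely generated nilpotent groups up to twisting by characters. Lawson \cite[\S3]{L} passed from their result to symmetric products, by the compactness argument that we use in Corollary \ref{cor:B}. Decomposing a space of linear maps into characters is a familiar device in Clifford theory, and Lemma \ref{lem:count} is the analogue of the splitting of an endomorphism bundle into line bundles in the work of Atiyah \cite{At} and Mukai \cite{M}. None of these results is assumed below.

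After recalling Schur's lemma in \S2, we treat $D$--commuting tuples in \S3 and prove Theorems A and B in \S4. In \S5, which is not needed for these two theorems, we recover the results of \cite{AC} on extensions of arbitrary rank and on rational cohomology.

\section{Preliminaries}

By a \emph{tuple} we mean an $n$--tuple $A=(A_1,\dots,A_n)$ of unitary operators on a non-zero finite-dimensional Hermitian space $V_A$, and we put $\dim A=\dim V_A$. A tuple is \emph{irreducible} if its entries have no common invariant subspace other than $0$ and $V_A$. An \emph{intertwiner} from $B$ to $A$ is a linear map $X:V_B\to V_A$ with $A_iX=XB_i$ for all $i$. We call $A$ and $B$ \emph{equivalent}, and write $A\cong B$, if some intertwiner is a unitary isomorphism. The following lemma is standard.

\begin{lemma}\label{lem:schur}
\begin{enumerate}
\item (Schur's lemma) The space of intertwiners between two irreducible tuples has dimension $1$ if they are equivalent, and $0$ otherwise.
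\item Every tuple is an orthogonal direct sum of irreducible tuples, which are unique up to order and equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
An operator commuting with an irreducible tuple is scalar, since its eigenspaces are invariant. So if $X\neq0$ is an intertwiner between irreducible tuples, then $X^*X$ and $XX^*$ are positive scalars, and $X$ is a multiple of a unitary isomorphism. For any other intertwiner $X'$, the operator $X^{-1}X'$ is scalar. This proves (1). The decomposition in (2) exists because the orthogonal complement of an invariant subspace is invariant. It is unique because, by (1), the multiplicity of an irreducible $B$ in $A$ is the dimension of the space of intertwiners from $B$ to $A$.
\end{proof}

The spaces of tuples and homomorphisms below are compact Hausdorff, as are their quotients by compact groups, so continuous bijections between them are homeomorphisms. We also recall that if $K\subset\bT^n$ is a finite subgroup, then $\bT^n/K$ is again an $n$--torus. Its characters separate points, and they are the monomials $z^u=z_1^{u_1}\cdots z_n^{u_n}$, $u\in\bZ^n$, that are trivial on $K$.

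\section{Almost commuting tuples of unitary matrices}

Fix $D\in T(n,\bR/\bZ)$. The torus $\bT^n$ acts on $D$--commuting tuples by $zA=(z_1A_1,\dots,z_nA_n)$, and this action preserves irreducibility and equivalence. Let $\rho_i=(\gamma_{i1},\dots,\gamma_{in})\in\bT^n$, so that \eqref{eq:D} reads
\begin{equation}\label{eq:conj}
A_iAA_i^{-1}=\rho_iA.
\end{equation}
Let $K_D\subset\bT^n$ be the subgroup generated by $\rho_1,\dots,\rho_n$. It is finite exactly when $D$ is \emph{rational}, meaning that its entries lie in $\bQ/\bZ$. In that case we put $\sigma(D)=\sqrt{|K_D|}$, as in \cite{AC}.

\begin{lemma}\label{lem:count}
If $A$ and $W$ are irreducible $D$--commuting tuples, then
\[
\#\{z\in\bT^n: zW\cong A\}=\dim A\cdot\dim W.
\]
\end{lemma}
\begin{proof}
On the space of all linear maps $X:V_W\to V_A$, define $L_iX=A_iXW_i^{-1}$. These operators are unitary for the Hilbert--Schmidt inner product, and
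\[
L_iL_jX=(A_iA_j)X(W_iW_j)^{-1}=(\gamma_{ij}A_jA_i)X(\gamma_{ij}W_jW_i)^{-1}=L_jL_iX.
\]
Hence the space is the direct sum of their joint eigenspaces. The eigenspace for $z\in\bT^n$ is defined by $A_iX=X(z_iW_i)$, so it is the space of intertwiners from $zW$ to $A$. By Schur's lemma it has dimension $1$ if $zW\cong A$, and $0$ otherwise. Now add the dimensions.
\end{proof}

\begin{theorem}\label{thm:irr}
A $D$--commuting tuple exists if and only if $D$ is rational. In that case, let $W$ be an irreducible one. Then $\dim W=\sigma(D)$, and $z\mapsto zW$ induces a bijection from $\bT^n/K_D$ to the set of equivalence classes of irreducible $D$--commuting tuples.
\end{theorem}
\begin{proof}
Suppose that $D$ is rational, say $ND=0$ with $N\ge1$. On a space with orthonormal basis $\{b_v:v\in(\bZ/N)^n\}$ define unitary operators by
\[
A_ib_v=\Big(\prod_{h<i}\gamma_{ih}^{v_h}\Big)b_{v+e_i}.
\]
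For $j<i$, replacing $v$ by $v+e_j$ multiplies the coefficient of $A_i$ by $\gamma_{ij}$, while replacing $v$ by $v+e_i$ does not change that of $A_j$. So $A$ is $D$--commuting.

Now suppose that a $D$--commuting tuple exists. Then so does an irreducible one, say $W$. By Lemma \ref{lem:count}, every irreducible $D$--commuting tuple is equivalent to some $zW$, and the group $S=\{z:zW\cong W\}$ has order $(\dim W)^2$. By \eqref{eq:conj} we have $K_D\subset S$, so $K_D$ is finite and $D$ is rational.

It remains to show that $S\subset K_D$. Let $z\mapsto z^u$ be any character of $\bT^n/K_D$, and put $W^u=W_1^{u_1}\cdots W_n^{u_n}$. By \eqref{eq:conj}, $W_iW^uW_i^{-1}=\rho_i^uW^u=W^u$ for all $i$, so $W^u$ is scalar. If $z\in S$, then $(zW)^u=z^uW^u$ is conjugate to $W^u$, which forces $z^u=1$. As characters separate points, $z\in K_D$.
\end{proof}

\begin{corollary}\label{cor:B}
The space $B_n(U(m))_D$ is non-empty if and only if $D$ is rational and $m=l\sigma(D)$ for an integer $l$. It is then path-connected, and
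\[
B_n(U(m))_D/U(m)\cong\Sym^l(\bT^n/K_D)\cong\Sym^l(\bT^n).
\]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:schur}(2) and Theorem \ref{thm:irr}, the $D$--commuting tuples of matrices are the unitary conjugates of the block sums
\[
z^{(1)}W\oplus\dots\oplus z^{(l)}W,\qquad z^{(1)},\dots,z^{(l)}\in\bT^n.
\]
This gives the first assertion, and it exhibits $B_n(U(m))_D$ as a continuous image of the path-connected space $U(m)\times(\bT^n)^l$. By the same two results, two such sums are conjugate exactly when their parameters have the same image in $\Sym^l(\bT^n/K_D)$. So the block sum induces a continuous bijection $\Sym^l(\bT^n/K_D)\to B_n(U(m))_D/U(m)$.
\end{proof}

\begin{example}\label{ex:sigma}
Let $D=D_n(d_1,\dots,d_t)$, where $d_i\in\bQ/\bZ$ has order $|d_i|$. For $i\le t$, the elements $\rho_i$ and $\rho_{t+i}$ have order $|d_i|$ and lie in the coordinate circles numbered $t+i$ and $i$ respectively. The remaining $\rho_i$ are trivial. Hence $K_D\cong\prod_i(\bZ/|d_i|)^2$ and $\sigma(D)=\prod_i|d_i|$.
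\end{example}

\section{Extensions of rank one}

Let $\Gamma$ be as in Theorems A and B. For $\lambda=e^{2\pi\sqrt{-1}\,q}\in\bS^1$ put $D(\lambda)=D_n(-c_1q,\dots,-c_tq)$. By the presentation of $\Gamma$, a unitary representation in which $a_0$ acts as the scalar $\lambda$ is the same thing as a $D(\lambda)$--commuting tuple. Since $c_1\ne0$, the matrix $D(\lambda)$ is rational if and only if $\lambda$ is a root of unity. If $\lambda$ has order $k$, then $c_iq\in\bQ/\bZ$ has order $k/\gcd(k,c_i)$, and Example \ref{ex:sigma} gives
\begin{equation}\label{eq:mu}
\sigma(D(\lambda))=\mu_k.
\end{equation}
As in \cite[\S4]{AC}, we now split a representation into the eigenspaces of $a_0$.

\begin{proposition}\label{prop:split}
Let $p(z)=\prod_{j=1}^s(z-\lambda_j)^{m_j}$ have degree $m$, with distinct $\lambda_j\in\bS^1$. Put $H=\prod_jU(m_j)$ and $F=\prod_jB_n(U(m_j))_{D(\lambda_j)}$. Then there is a $U(m)$--equivariant homeomorphism $U(m)\times_HF\cong\Hom(\Gamma,U(m))_{p(z)}$.
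\end{proposition}
\begin{proof}
The centralizer of $X_0=\lambda_1I_{m_1}\oplus\dots\oplus\lambda_sI_{m_s}$ in $U(m)$ is $H$. A homomorphism $f$ with $f(a_0)=X_0$ therefore takes values in $H$, and the space of such homomorphisms is $F$. The map $[g,f]\mapsto gfg^{-1}$ is continuous and equivariant, and it is onto by the spectral theorem. If $g_1f_1g_1^{-1}=g_2f_2g_2^{-1}$, then evaluation at $a_0$ shows that $h=g_2^{-1}g_1$ lies in $H$. Since $f_2=hf_1h^{-1}$, we get $[g_1,f_1]=[g_2,f_2]$. So the map is also injective.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Proposition \ref{prop:split}. The quotient of $U(m)\times_HF$ by $U(m)$ is $F/H$, which is homeomorphic to $\prod_j\Sym^{l_j}(\bT^n)$ by Corollary \ref{cor:B} and \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:split}, Corollary \ref{cor:B} and \eqref{eq:mu}, the closed subset $\Hom(\Gamma,U(m))_{p(z)}$ is non-empty exactly when $p(z)\in\bC[z]^m_\Gamma$, and it is then path-connected. The set $\bC[z]^m_\Gamma$ is finite, because $\mu_k\ge k/c_1$. So we have partitioned $\Hom(\Gamma,U(m))$ into finitely many closed connected subsets, and these must be its components.

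To choose $p(z)\in\bC[z]^m_\Gamma$ is to assign a non-negative multiple of $\mu_k$ to each of the $\Phi(k)$ roots of unity of order $k$, for every $k$, with total $m$. The number of ways to do this is the coefficient of $x^m$ in $\prod_k(1+x^{\mu_k}+x^{2\mu_k}+\cdots)^{\Phi(k)}$.
\end{proof}

\section{Extensions of arbitrary rank}

Now let $\Gamma$ be any central extension of $\bZ^n$ by $\bZ^r$. It is generated by central elements $x_1,\dots,x_r$ and elements $a_1,\dots,a_n$, subject to $[a_i,a_j]=x^{\omega_{ij}}$ for $i<j$. Here $\omega_{ij}\in\bZ^r$, and we use multi-index notation. Define a homomorphism $\delta:\bT^r\to T(n,\bR/\bZ)$ by
\[
e^{2\pi\sqrt{-1}\,\delta(\lambda)_{ij}}=\lambda^{\omega_{ij}}\qquad(i<j).
\]
Let $L\subset\bZ^r$ be generated by the $\omega_{ij}$. Let $\nu$ be the rank of $\bZ^r/L$, and let $P$ be the order of its torsion subgroup. Since $\ker\delta=\Hom(\bZ^r/L,\bS^1)$, each non-empty fiber of $\delta$ is a disjoint union of $P$ copies of $\bT^\nu$.

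In an irreducible unitary representation of $\Gamma$, each $x_k$ acts as a scalar $\lambda_k$. Such a representation is therefore a pair $(\lambda,A)$, where $\lambda\in\bT^r$ and $A$ is an irreducible $\delta(\lambda)$--commuting tuple. We call $\delta(\lambda)$ its \emph{type}.

Let $\cD=\sum_{j=1}^sl_jD_j$ be a formal sum of distinct rational matrices, with positive integers $l_j$ such that $\sum_jl_j\sigma(D_j)=m$. Let $\Hom(\Gamma,U(m))_\cD$ consist of the representations with exactly $l_j$ irreducible summands of type $D_j$ for each $j$. Put $l=\sum_jl_j$ and
\[
Y=\prod_j\big(\delta^{-1}(D_j)\times\bT^n\big)^{l_j},\qquad K=\prod_j(K_{D_j})^{l_j},\qquad\Sigma=\prod_j\Sigma_{l_j}.
\]
The finite group $G=K\rtimes\Sigma$ acts on $Y$, with $K$ translating the factors $\bT^n$ and $\Sigma$ permuting the entries. Divide the coordinates of $\bC^m$ into $l$ blocks, with $l_j$ blocks of size $\sigma(D_j)$ assigned to $D_j$. Let $\bT^l\subset U(m)$ be the group of matrices that are scalar on each block.

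\begin{theorem}[Adem--Cheng]\label{thm:general}
The sets $\Hom(\Gamma,U(m))_\cD$ are open and closed, and they partition $\Hom(\Gamma,U(m))$. Such a set is non-empty if and only if every $D_j$ lies in the image of $\delta$. In that case:
\begin{enumerate}
\item It has $\prod_j\binom{P+l_j-1}{l_j}$ components, and
\[
\Hom(\Gamma,U(m))_\cD/U(m)\cong Y/G\cong\prod_j\Sym^{l_j}\Big(\coprod_P\bT^{n+\nu}\Big).
\]
\item The homeomorphism in (1) is induced by a $U(m)$--equivariant map
\[
\phi:\big(U(m)/\bT^l\times Y\big)/G\longrightarrow\Hom(\Gamma,U(m))_\cD
\]
which is a rational homology equivalence, and a homeomorphism if $l=1$. The group $K$ acts trivially on the cohomology of $U(m)/\bT^l\times Y$, so that
\[
H^*(\Hom(\Gamma,U(m))_\cD;\bQ)\cong H^*(U(m)/\bT^l\times Y;\bQ)^\Sigma.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Fix an irreducible $D_j$--commuting tuple of matrices $W^{(j)}$ for each $j$. An entry $(\lambda,z)\in\delta^{-1}(D_j)\times\bT^n$ of a point $y\in Y$ gives a representation $(\lambda,zW^{(j)})$. Let $f_y$ be the block sum of these $l$ representations. By Theorem \ref{thm:irr} and the unique decomposition into irreducibles, $\Hom(\Gamma,U(m))_\cD$ is the set of conjugates of the $f_y$, and
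\begin{equation}\label{eq:orbit}
f_y\text{ and }f_{y'}\text{ are conjugate if and only if }y'\in Gy.
\end{equation}
In particular this set is compact, and it is non-empty exactly when $Y$ is. There are only finitely many $\cD$, since the entries of $D_j$ have order at most $|K_{D_j}|\le m^2$. So the sets are also open.

By \eqref{eq:orbit} the orbit space is
\[
Y/G=\prod_j\Sym^{l_j}\big(\delta^{-1}(D_j)\times\bT^n/K_{D_j}\big).
\]
The components of the $j$--th factor correspond to multisets of size $l_j$ drawn from the $P$ components of $\delta^{-1}(D_j)$. As $U(m)$ is connected, passing to the orbit space does not change the number of components. This proves (1).

For (2) we follow \cite{AC} in using the method of Baird \cite{Bai}. Consider the block diagonal unitary matrices in which each block $u$ assigned to $D_j$ satisfies $uW^{(j)}u^{-1}=\kappa W^{(j)}$ for some $\kappa\in K_{D_j}$. By \eqref{eq:conj} every $\kappa$ occurs, and by Schur's lemma it determines $u$ up to a scalar. Together with the block permutations from $\Sigma$, these matrices therefore generate a group $N\subset U(m)$ with $N/\bT^l=G$. It acts on $Y$ through $G$, and $hf_yh^{-1}=f_{hy}$ for $h\in N$. We can thus define $\phi[g,y]=gf_yg^{-1}$ on
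\[
U(m)\times_NY=\big(U(m)/\bT^l\times Y\big)/G.
\]

Every fiber of $\phi$ is a translate of the fiber over some $f_y$, and we may choose $y$ so that equivalent blocks of $f_y$ are equal. Let $n_1,n_2,\dots$ be the multiplicities of the distinct blocks. By \eqref{eq:orbit} the fiber is $Z/N_y$, where $Z$ is the centralizer of $f_y$ and $N_y$ is the stabilizer of $y$ in $N$. Schur's lemma gives $Z=\prod_aU(n_a)$. Since $K_{D_j}$ acts freely on $\bT^n$, the stabilizer of $y$ in $G$ consists of the permutations of equal blocks. Hence
\[
\phi^{-1}(f_y)\cong\prod_a\big(U(n_a)/\bT^{n_a}\big)/\Sigma_{n_a}.
\]
For $l=1$ this is a point, so $\phi$ is a homeomorphism. In general it is $\bQ$--acyclic. Indeed, the flag manifold $U(k)/\bT^k$ has $k!$ cells, all of even dimension, and $\Sigma_k$ acts freely on it. So the quotient has Euler characteristic $1$ and no odd rational cohomology.

The Vietoris--Begle theorem \cite[Theorem 6.9.15]{S} says that a continuous surjection of compact Hausdorff spaces with $\bQ$--acyclic fibers induces an isomorphism in rational \v Cech cohomology. The source and fibers of $\phi$ are closed manifolds, and its target is a union of components of a compact real algebraic set. All of these are triangulable, so \v Cech and singular cohomology agree, and $\phi$ is a rational homology equivalence.

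Finally, $K$ acts on $U(m)/\bT^l$ through right multiplication by the connected group $\prod_jU(\sigma(D_j))^{l_j}$, and on $Y$ through translation by the connected group $(\bT^n)^l$. So each of its elements acts by a map homotopic to the identity.
\end{proof}

\begin{example}
Take $r=\binom n2$, with a separate central generator $x_{ij}=[a_i,a_j]$ for each $i<j$. Then $\delta$ is an isomorphism, and $\Hom(\Gamma,U(m))_{lD}=B_n(U(m))_D$ for $m=l\sigma(D)$. We obtain the rational homology equivalence
\[
\big(U(m)/\bT^l\times(\bT^n)^l\big)/\big((K_D)^l\rtimes\Sigma_l\big)\longrightarrow B_n(U(m))_D
\]
of \cite[\S3]{AC}, which is a homeomorphism for $l=1$.
\end{example}

\begin{remark}
The statements in \cite{AC} differ in appearance from those of this section in two ways.

(1) For $D=D_n(d_1,\dots,d_t)$, the source of $\phi$ is written there with the group $\bZ_D=\prod_i\bZ/|d_i|$ in place of $K_D$. To pass to that form, let $K'=\langle\rho_1,\dots,\rho_t\rangle$, so that $K_D/K'\cong\bZ_D$. The homomorphism $K_D\to PU(\sigma(D))$, $\kappa\mapsto[u]$, sends $\rho_i$ to $[W_i]$. Since $W_1,\dots,W_t$ commute, its restriction to $K'$ takes values in a torus, and so extends to a continuous homomorphism $\theta$ on $\bT^n$. The formula $(g,z)\mapsto(g\theta(z),zK')$, applied in each block, gives
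\[
\big(U(m)/\bT^l\times(\bT^n)^l\big)/(K')^l\cong U(m)/\bT^l\times(\bT^n/K')^l.
\]
Here $\bT^n/K'\cong\bT^n$, and what remains is a quotient by $(\bZ_D)^l\rtimes\Sigma_l$. The same applies to each type $D_j$ in Theorem \ref{thm:general}, using a basis of $\bZ^n$ in which $D_j$ has this form.

(2) In \cite[\S5]{AC}, $\nu$ appears as the nullity of the matrix $\Omega$ with rows $\omega_{ij}$, and $P$ appears as a ratio $B/C$. Here $B$ is the absolute value of the product of the pivots in an integral row echelon form of $\Omega$. If $R$ is the $p\times r$ matrix of non-zero rows of its reduced row echelon form over $\bQ$, then $C$ is the order of the subgroup of $(\bQ/\bZ)^p$ generated by the columns of $R$. To compare the two definitions, put $L'=\bQ L\cap\bZ^r$ and project onto the pivot coordinates. This projection is injective on $\bQ L$, with inverse $v\mapsto vR$. It takes $L$ to a subgroup of index $B$ in $\bZ^p$, and $L'$ to the subgroup $\{v\in\bZ^p:vR\in\bZ^r\}$ of index $C$. Thus $P=[L':L]=B/C$.
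\end{remark}

\begin{thebibliography}{99}

\bibitem{AC}
A.~Adem and M.~C. Cheng.
Representation spaces for central extensions and almost commuting unitary matrices.
\emph{J. London Math. Soc.} (2), 94:503--524, 2016. arXiv:1502.05092.

\bibitem{AC2}
A.~Adem and M.~C. Cheng.
On the moduli spaces of commuting elements in the projective unitary groups.
arXiv:1903.03749, 2019.

\bibitem{At}
M.~F. Atiyah.
Vector bundles over an elliptic curve.
\emph{Proc. London Math. Soc.} (3), 7:414--452, 1957.

\bibitem{Bac}
N.~B. Backhouse.
On the form of the finite-dimensional projective representations of an infinite abelian group.
\emph{Proc. Amer. Math. Soc.}, 41:294--298, 1973.

\bibitem{BB}
N.~B. Backhouse and C.~J. Bradley.
Projective representations of abelian groups.
\emph{Proc. Amer. Math. Soc.}, 36:260--266, 1972.

\bibitem{Bai}
T.~Baird.
Cohomology of the space of commuting $n$--tuples in a compact Lie group.
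\emph{Algebr. Geom. Topol.}, 7:737--754, 2007.

\bibitem{F}
R.~Frucht.
\"Uber die Darstellung endlicher Abelscher Gruppen durch Kollineationen.
\emph{J. Reine Angew. Math.}, 166:16--29, 1931.

\bibitem{L}
T.~Lawson.
Completed representation ring spectra of nilpotent groups.
\emph{Algebr. Geom. Topol.}, 6:253--285, 2006.

\bibitem{LM}
A.~Lubotzky and A.~R. Magid.
Varieties of representations of finitely generated groups.
\emph{Mem. Amer. Math. Soc.}, 58(336), 1985.

\bibitem{M}
S.~Mukai.
Semi-homogeneous vector bundles on an abelian variety.
\emph{J. Math. Kyoto Univ.}, 18:239--272, 1978.

\bibitem{S}
E.~H. Spanier.
\emph{Algebraic Topology}.
McGraw-Hill, New York, 1966.

\end{thebibliography}

\end{document}
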